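# Dendrons from contour functions: a short proof of the Elek–Tardos theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Tardos proved, using ultraproducts, that the sampling limits of finite trees are exactly the dendrons, and that the limit is unique. We give a short elementary proof, which also covers unbounded diameter. Draw the contour function of each tree in a square, and pass to a subsequence along which the graphs converge as sets and a random point of the graph converges in law. The lower boundary of the limit set codes the tree underlying the dendron. The height of the limit point above that boundary is the dendron's second coordinate.

## 1. The theorem

Let $(X,\mu)$ be a probability space with a measurable function $d:X^2\to[0,\infty)$, and let $\xi_1,\xi_2,\dots$ be independent with law $\mu$. For $1\le r\le\infty$, let $\tau_r(X)$ be the law of the $r\times r$ matrix with zero diagonal and off-diagonal entries $d(\xi_i,\xi_j)$.

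A sequence $(X_n)$ is *convergent* if $\tau_r(X_n)$ converges weakly for every finite $r$. We write $X_n\to X$ if the limits are $\tau_r(X)$. This is the same as weak convergence of $\tau_\infty$ on $\mathbb R^{\mathbb N\times\mathbb N}$, which is metrizable.

A *weighted tree* is a finite tree with positive edge lengths, the path metric, and a probability measure on its vertices. A *rescaled finite tree* has equal edge lengths and the uniform measure. It is *normalized* if its diameter is $1$.

A *real tree* is a nonempty complete metric space $(T,d)$ in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is isometric to an interval. (See [11] for equivalent definitions.) The components of $T\setminus\{p\}$ are the *$p$-branches*, and a *branch* is a $p$-branch for some $p$.

A *long dendron* $D=(T,d,\nu)$ is a real tree together with a Borel probability measure $\nu$ on $A_D=T\times[0,\infty)$ such that $\nu(B\times[0,\infty))>0$ for every branch $B$. It is sampled using $\nu$ and the function
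$$d_D\big((p,a),(q,b)\big)=d(p,q)+a+b.$$
It is a *dendron* if $d_D\le1$ holds $\nu^2$-almost everywhere. An *isomorphism* from $D$ to $D'$ is a surjective isometry $\varphi:T\to T'$ such that $\varphi\times\mathrm{id}$ carries $\nu$ to $\nu'$.

**Theorem.**

* **(A) Existence.** Every sequence of weighted trees $W_n$ for which the laws $\tau_2(W_n)$ are tight has a subsequence converging to a long dendron. Every convergent sequence of normalized finite trees converges to a dendron.
* **(B) Approximation.** Every long dendron is a limit of rescaled finite trees. Every dendron is a limit of normalized finite trees.
* **(C) Uniqueness.** If two long dendrons satisfy $\tau_r(D)=\tau_r(D')$ for all finite $r$, then they are isomorphic.

### Previous work

Parts (A), (B) and (C) contain Theorems 1, 2 and 3 of Elek and Tardos [6], respectively. Janson [10] stated the extensions to arbitrary scalings and deduced them from the results of [6].

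The proof in [6] is the only one I know. It takes ultraproducts of both the metrics and the measures. This produces a possibly nonseparable tree whose measure need not be Borel. The authors develop a theory of such trees, extract a separable core, and use a Fubini theorem for ultraproduct measures. For uniqueness they identify the core of an ultraproduct of random samples.

There are several related results. Gufler [9] represents exchangeable random ultrametrics by sampling from marked metric measure spaces. Duquesne and Winkel [5] study another weak notion of convergence for trees, mass erasure, and announce a version for lower semicontinuous coding functions.

Closest to our method is Löhr [12, §4]. He shows that the measured tree coded by a lower semicontinuous function varies continuously when the functions converge both in the epigraph sense and in measure. He also notes that his coding functions for stars fail to converge in this topology.

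### What is new

The contribution is the proof, chiefly that of (A). We do not ask the coding functions to converge in measure. We take one limit of their graphs and a separate limit of the measures on their graphs. Both exist along a subsequence by compactness, and the gap between them is exactly the second coordinate of a dendron. No ultraproducts, cores or exchangeability theorems are needed.

Part (C) is the Gromov–Vershik reconstruction argument [8, §3½], combined with formula (6) below, whose ultrametric analogue appears in [9]. Part (B) uses the finite trees constructed in [6], with the law of large numbers in place of ultraproducts; Elek and Tardos remark that a direct argument is possible there. No result of [5, 6, 9, 10, 12] is assumed.

## 2. Preliminaries

We use the following textbook results.

* For a compact metric space, the nonempty closed subsets form a compact space in the Hausdorff metric [2, §7.3], and the probability measures form a weakly compact space.
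* On a Polish space, weak convergence can be realized as almost sure convergence (Skorokhod). The empirical measures of an i.i.d. sequence almost surely converge weakly to its law (Varadarajan). Borel probability measures are inner regular with respect to compact sets. See [4, Chapters 7 and 11].

We also use the basic geometry of real trees [3; 7, Chapter 3; 11]. A *subtree* is a nonempty closed connected subset. It is itself a real tree.

* **(T1)** Branches are open and their complements are subtrees. Points $x,y\ne p$ lie in different $p$-branches exactly when $p\in[x,y]$.
* **(T2)** A nonempty set $X$ lies in a smallest subtree $\langle X\rangle$, the closure of $\bigcup_{x,y\in X}[x,y]$. It is separable if $X$ is. A surjective isometry $X\to X'$ between subsets of real trees extends to a surjective isometry $\langle X\rangle\to\langle X'\rangle$.
* **(T3)** A pseudometric space has a distance-preserving map into a real tree if it satisfies the *four-point condition*: the largest of $d(s,t)+d(u,v)$, $d(s,u)+d(t,v)$ and $d(s,v)+d(t,u)$ always occurs at least twice.

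The next two lemmas are known. We include their proofs, following [6] for separability in Lemma 1 and [12] for the last paragraph of Lemma 2.

**Lemma 1.** *Let $\mu$ be a Borel probability measure on a real tree $T$. Every branch has positive measure if and only if $T$ is separable and $T=\langle\operatorname{supp}\mu\rangle$.*

*Proof.* A null branch misses the support, so its complement is a proper subtree containing the support. This proves "if".

Now suppose that all branches have positive measure, and fix $o\in T$. For rational $q>0$, let $L_q$ be the set of points at distance $q$ from $o$ that are interior to some segment $[o,x]$. Each $p\in L_q$ has a $p$-branch $B_p$ not containing $o$. Any $y\in B_p$ determines $p$, as the point of $[o,y]$ at distance $q$ from $o$. So these branches are disjoint, and $L_q$ is countable. The countable set $\{o\}\cup\bigcup_qL_q$ is dense.

Thus $T$ is separable, and $Y=\langle\operatorname{supp}\mu\rangle$ has full measure. If $z\notin Y$, take $y\in Y$ and an interior point $p\notin Y$ of $[y,z]$. The connected set $Y$ lies in the $p$-branch of $y$. So the $p$-branch of $z$ is null, a contradiction. ∎

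For a lower semicontinuous function $f:[0,1]\to[0,\infty]$, let $m_f(s,t)$ be the minimum of $f$ on the closed interval with endpoints $s$ and $t$.

**Lemma 2.** *If $X=\{f<\infty\}$ is nonempty, there is a Borel map $\pi$ from $X$ to a separable real tree such that*
$$d(\pi(s),\pi(t))=f(s)+f(t)-2m_f(s,t).\tag{1}$$

*Proof.* The right side of (1) is symmetric and nonnegative, and it vanishes when $s=t$. Take $s\le t\le u\le v$ in $X$, and let $a,b,c$ be the minima of $f$ on $[s,t]$, $[t,u]$, $[u,v]$. The three sums in (T3) equal $f(s)+f(t)+f(u)+f(v)$ minus twice
$$a+c,\qquad \min(a,b)+\min(b,c),\qquad \min(a,b,c)+b,$$
respectively. If $b\ge\max(a,c)$, the first two of these numbers are equal and at most the third. Otherwise the last two are equal and at most the first. This proves the four-point condition, which includes the triangle inequality (take two points equal). So (T3) gives a map $\pi$ satisfying (1).

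If $s_k\to s$ in $X$, then $m_f(s_k,s)\to f(s)$ by lower semicontinuity. Hence, by (1), the map $(s,f(s))\mapsto\pi(s)$ is continuous on the graph of $f|_X$, which is a subset of the plane. It follows that $\pi$ is Borel and $\pi(X)$ is separable. Take the tree $\langle\pi(X)\rangle$. ∎

## 3. Existence

Fix a metric on the compact square $Q=[0,1]\times[0,\infty]$.

**Lemma 3.** *Let $h_n:[0,1]\to[0,\infty)$ be continuous functions whose graphs converge in the Hausdorff metric to a closed set $\Gamma\subseteq Q$. Then*
$$f(s)=\min\{y:(s,y)\in\Gamma\}$$
*is lower semicontinuous. Moreover, there is a countable set $E$ such that*
$$m_{h_n}(s_n,t_n)\to m_f(s,t)$$
*whenever $s_n\to s$ and $t_n\to t$, with $s,t\notin E$ distinct.*

*Proof.* The set $\Gamma$ meets every vertical line because each graph does, so $f$ is well defined. Each set $\{f\le q\}$ is closed, being the projection of the compact set $\Gamma\cap([0,1]\times[0,q])$. So $f$ is lower semicontinuous. Let $E$ be the countable set of endpoints of components of the open sets $\{f>q\}$, $q\in\mathbb Q$.

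Assume $s<t$. We claim that
$$\min_{[s,t]}f\ \le\ \liminf_n m_{h_n}(s_n,t_n)\ \le\ \limsup_n m_{h_n}(s_n,t_n)\ \le\ \inf_{(s,t)}f.\tag{2}$$
For the first inequality, choose a lowest point of the graph of $h_n$ over $[s_n,t_n]$. Every subsequential limit of these points lies in $\Gamma$, over $[s,t]$. For the last inequality, let $s<u<t$. Then $(u,f(u))$ is a limit of points $(u_n,h_n(u_n))$, and eventually $u_n\in[s_n,t_n]$.

If the two ends of (2) differ, choose a rational $q$ strictly between them. Then $\{f>q\}$ contains $(s,t)$ but not $[s,t]$, so $s$ or $t$ belongs to $E$. ∎

**Proof of (A).** Let $W_n$ have metric $d_n$ and measure $\mu_n$. Let $\xi_n,\xi_n'$ be independent vertices with law $\mu_n$.

*Step 1: roots.* We choose roots $o_n$ so that the heights $d_n(o_n,\xi_n)$ are tight. For bounded diameters any roots will do. In general, take $C$ with $\mathbb P(d_n(\xi_n,\xi'_n)\le C)\ge\frac12$ for all $n$. By averaging, some vertex $o_n$ satisfies $\mathbb P(d_n(o_n,\xi_n')\le C)\ge\frac12$. Independence and the triangle inequality then give
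$$\mathbb P\big(d_n(o_n,\xi_n)>C+t\big)\le2\,\mathbb P\big(d_n(\xi_n,\xi_n')>t\big),$$
as required.

*Step 2: contour functions.* We use the classical contour coding (see [1]), with pauses. During the time interval $[0,1]$, walk continuously around $W_n$ in depth-first order from $o_n$, crossing each edge once in each direction. Pause once at each vertex $v$, for time $\mu_n(v)/2$. (If there are no edges, stay at $o_n$ throughout.)

Let $c_n(s)$ be the position at time $s$, and let $h_n(s)$ be its distance from $o_n$. Between visits to two vertices, the walk passes through their last common ancestor and never goes below it. So at any two times $s,t$ when the walk is at vertices,
$$d_n(c_n(s),c_n(t))=h_n(s)+h_n(t)-2m_{h_n}(s,t).\tag{3}$$
Let $S_n$ be uniform on the union of the pauses. Then $c_n(S_n)$ has law $\mu_n$, and $S_n$ has density at most $2$.

*Step 3: two limits.* Pass to a subsequence along which the graphs of $h_n$ converge to a closed set $\Gamma\subseteq Q$, and the random points $(S_n,h_n(S_n))$ converge in law in $Q$. By Skorokhod's theorem we may assume that
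$$(S_n,h_n(S_n))\to(S,H)\quad\text{almost surely}.\tag{4}$$
The density bound shows that $S$ has no atoms, and Step 1 shows that $H<\infty$ almost surely. Let $f$ and $E$ be as in Lemma 3. Since $(S,H)\in\Gamma$, we have $f(S)\le H$ almost surely.

*Step 4: the dendron.* Take $\pi$ from Lemma 2. Let $\mu$ be the law of $\pi(S)$, let $T=\langle\operatorname{supp}\mu\rangle$, and let $\nu$ be the law of
$$\zeta=\big(\pi(S),\,H-f(S)\big)\in T\times[0,\infty).\tag{5}$$
By Lemma 1, $D=(T,d,\nu)$ is a long dendron.

Take independent copies of the whole family $((S_n)_n,S,H,\zeta)$, indexed by superscripts $i\in\mathbb N$. Almost surely the $S^i$ are distinct and avoid $E$. For $i\ne j$, equations (3) and (4), Lemma 3, and then (1) give, almost surely,
$$
\begin{aligned}
d_n\big(c_n(S_n^i),c_n(S_n^j)\big)\ \to\ &H^i+H^j-2m_f(S^i,S^j)\\
=\ &d\big(\pi(S^i),\pi(S^j)\big)+\big(H^i-f(S^i)\big)+\big(H^j-f(S^j)\big)\\
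=\ &d_D(\zeta^i,\zeta^j).
\end{aligned}
$$
Hence $W_n\to D$ along the subsequence.

If all diameters are at most $1$, this limit gives $d_D(\zeta^1,\zeta^2)\le1$ almost surely, so $D$ is a dendron. If the original sequence is convergent, it has the same limit as the subsequence. ∎

For illustration, take normalized stars, rooted at the centre and traversed at constant speed between pauses. The graphs fill the rectangle $[0,1]\times[0,\frac12]$, so $f=0$ and $T$ is a single point. The measures concentrate on the top side, so the second coordinate is $H=\frac12$.

## 4. Uniqueness

Let $D=(T,d,\nu)$ be a long dendron. By Lemma 1, $A_D$ is a Polish space. Call a sequence of points $x_i=(p_i,a_i)\in\operatorname{supp}\nu$ *generic* if its empirical measures $\nu_n=\frac1n\sum_{i\le n}\delta_{x_i}$ converge weakly to $\nu$. By Varadarajan's theorem, the generic sequences form a Borel set of full $\nu^{\mathbb N}$-measure.

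A generic sequence visits every open set of positive measure infinitely often. So $\inf_{j\ne i}d(p_i,p_j)=0$ for each $i$, and the $p_i$ are dense in the support of the first marginal of $\nu$. By Lemma 1, $T=\langle\{p_1,p_2,\dots\}\rangle$.

**Proof of (C).** For $x\in A_D^{\mathbb N}$, let $R=R(x)$ be the matrix with zero diagonal and $R_{ij}=d_D(x_i,x_j)$ for $i\ne j$. For distinct $i,j,k$, the triangle inequality gives
$$R_{ij}+R_{ik}-R_{jk}-2a_i=d(p_i,p_j)+d(p_i,p_k)-d(p_j,p_k)\in\big[0,\,2d(p_i,p_j)\big].$$
So if $x$ is generic, then
$$a_i=\tfrac12\inf_{j,k}\,(R_{ij}+R_{ik}-R_{jk}),\tag{6}$$
where $j,k$ range over distinct indices other than $i$. Thus $R(x)$ determines every $a_i$. It therefore also determines every distance $d(p_i,p_j)=R_{ij}-a_i-a_j$, $i\ne j$.

Now suppose that $D$ and $D'$ have the same $\tau_r$ for all finite $r$, and hence the same $\tau_\infty$. For each of them, choose a compact set of generic sequences with measure greater than $\frac12$. The map $R$ is continuous, so the two images are compact sets of $\tau_\infty$-measure greater than $\frac12$. They must intersect.

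We thus have generic sequences $x$ for $D$ and $x'$ for $D'$ with the same matrix. By (6), $a_i=a_i'$ and $d(p_i,p_j)=d'(p_i',p_j')$ for all $i,j$. By (T2), the map $p_i\mapsto p'_i$ extends to a surjective isometry $\varphi:T\to T'$. The continuous map $\varphi\times\mathrm{id}$ carries $\nu_n$ to $\nu_n'$ for every $n$, so it carries $\nu$ to $\nu'$. ∎

## 5. Approximation

**Proof of (B).** Since convergence is metrizable, we may approximate in two stages.

*From $D$ to weighted trees.* Fix a generic sequence $x_i=(p_i,a_i)$ and let $n\ge2$. Regard $\langle\{p_1,\dots,p_n\}\rangle$ as a finite tree with edge lengths, with the $p_i$ among its vertices. For each $i\le n$, attach a new edge $p_iq_i$ of length $a_i$, or put $q_i=p_i$ if $a_i=0$. With the measure $\frac1n\sum_{i\le n}\delta_{q_i}$, this is a weighted tree $W_n$.

For $i\ne j$, the distance from $q_i$ to $q_j$ is $d_D(x_i,x_j)$. Among $r$ independent uniform indices in $\{1,\dots,n\}$, a repetition has probability at most $\binom r2/n$. So $\tau_r(W_n)$ is within $\binom r2/n$ of $\tau_r(A_D,d_D,\nu_n)$ in total variation. The latter converges to $\tau_r(D)$, because $\nu_n^r\to\nu^r$ weakly and $d_D$ is continuous. Hence $W_n\to D$.

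If $D$ is a dendron, the open set $\{d_D>1\}$ is null, so it misses $(\operatorname{supp}\nu)^2$. Since $W_n$ is spanned by the $q_i$, its diameter is then at most $1$.

*From a weighted tree to finite trees.* Fix a weighted tree $(W,d,\mu)$. For an integer $N$, build a graph-theoretic tree $G_N$ as follows.

1. Replace each edge of length $\ell$ by a path with $\lceil N\ell\rceil$ edges.
2. Attach $\lceil N^2\mu(v)\rceil$ new leaves to each original vertex $v$. Call them *copies* of $v$.
3. If the diameter is less than $N$, prolong a longest path until the diameter is $N$.

The tree $G_N$ has $N^2+O(N)$ vertices, with constants depending only on $W$. So a uniform vertex is a copy of $v$ with probability $\mu(v)+O(1/N)$. A copy of $v$ and a copy of $w$ are at distance $Nd(v,w)+O(1)$. Hence $G_N$, with edge lengths $1/N$, converges to $W$.

If $\operatorname{diam}W\le1$, then $\operatorname{diam}G_N=N+O(1)$. So the normalized trees $G_N$ also converge to $W$. ∎

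## 6. Two consequences

**Real trees as input.** The first assertion of (A) also holds for sequences of long dendrons $D_n$. By (B), choose weighted trees $W_n$ whose laws $\tau_2$ and $\tau_\infty$ are within Prokhorov distance $1/n$ of those of $D_n$, and apply (A) to $W_n$. This includes separable real trees with a Borel probability measure $\mu$, since such a tree has the same samples as the long dendron $(\langle\operatorname{supp}\mu\rangle,d,\mu\otimes\delta_0)$.

**A planar representation.** By (B), the proof of (A), and (C), every long dendron is isomorphic to one given by (5). It is therefore described by a lower semicontinuous function on $[0,1]$ and a random point on or above its graph. For a dendron, both can be drawn in the unit square.
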